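\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{Optimal Stepup Procedures Under Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochberg's procedure controls the familywise error rate (FWER) under positive dependence. Rom's procedure improves on it under independence, and it has been an open question whether this improvement, or any other choice of stepup constants, survives positive dependence. We show that it does not. A stepup procedure whose last critical constant is the nominal level $\alpha$ controls the FWER for all multivariate totally positive $p$-values if and only if none of its constants exceeds Hochberg's. Rom's procedure therefore fails at every level as soon as there are three hypotheses, and we find its worst-case FWER under positive regression dependence to second order in $\alpha$. Under positive regression dependence we obtain similar necessary and sufficient conditions for the $k$-FWER, the tail probability of the false discovery proportion, and the false discovery rate. Finally, we prove a sharp \v{S}id\'ak inequality for every order statistic. It shows that lowering the last constant can raise no other constant by more than the factor $1/(1-\alpha)$, and it strictly improves the Lehmann--Romano stepdown procedure.
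\end{abstract}

\section{Introduction}

Stepup procedures are widely used when the test statistics are positively dependent, as happens with several endpoints in one clinical trial or several treatments sharing a control. The procedure of Hochberg (1988) for the FWER and that of Benjamini and Hochberg (BH, 1995) for the false discovery rate (FDR) are the best known. Their validity in this setting rests on the inequality of Simes (1986) and its extensions (Sarkar and Chang, 1997; Sarkar, 1998; Benjamini and Yekutieli, 2001). The constants of Lehmann and Romano (2005) can also be used in a stepup manner under positive dependence, both for the $k$-FWER (Sarkar, 2007) and for the false discovery proportion (Guo, He and Sarkar, 2014).

These results say that certain constants are valid, but not whether better ones exist. Under independence better ones do exist. Rom (1990) enlarged Hochberg's constants so that the level is exhausted, and other exact constants were given by Liu (1996) and Cai and Sarkar (2008). Gou and Tamhane (2014) compared such generalized Simes constants, including their behavior under dependence. The optimality results we know of treat arbitrary dependence (Lehmann and Romano, 2005; Romano and Shaikh, 2006; Gordon, 2007) or rely on independent $p$-values (Guo and Rao, 2008). To our knowledge, it has remained open whether Rom's procedure is valid under the positive dependence conditions that validate Hochberg's, and, more generally, which stepup constants these conditions permit.

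We answer the first question. We also answer the second, exactly for procedures that reject everything when all $p$-values are at most $\alpha$, as all the standard ones do, and within a factor $1/(1-\alpha)$ for the rest. Our conditions are coordinatewise: lowering some of the first $n-1$ constants never makes room for raising another above the standard value. The reason is that the event on which all null $p$-values are small can carry all the positive dependence that the assumptions require, without wasting any of the level.

\section{Preliminaries}

Consider $n$ null hypotheses with $p$-values $P_1,\ldots,P_n$, ordered as $P_{(1)}\le\cdots\le P_{(n)}$. Suppose that $n_0$ of them are true. The $p$-values of these are taken to be $U(0,1)$, and are ordered as $\hat P_{(1)}\le\cdots\le\hat P_{(n_0)}$. The level $\alpha$ lies in $(0,1)$.

\vskip 8pt
{\sc Assumption 1.} (Positive Regression Dependence) {\it For each true null hypothesis $i$ and each increasing set $D\subseteq[0,1]^n$, the probability $\pr\{(P_1,\ldots,P_n)\in D\mid P_i\le u\}$ is non-decreasing in $u\in(0,1]$.}
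\vskip 8pt

The PRDS condition of Benjamini and Yekutieli (2001) is the same with $P_i=u$ in place of $P_i\le u$, and it implies Assumption 1. PRDS holds in turn if the $p$-values are multivariate totally positive of order two (MTP$_2$), that is, if their density satisfies
\[
f(p\wedge q)f(p\vee q)\ge f(p)f(q)
\]
for all $p,q$ (Karlin and Rinott, 1980; Benjamini and Yekutieli, 2001). All our upper bounds use only Assumption 1 and all our examples are PRDS. The results therefore hold for either definition.

Fix constants $0<\alpha_1\le\cdots\le\alpha_n<1$. The stepup procedure takes $R=\max\{i:P_{(i)}\le\alpha_i\}$, and the stepdown procedure takes $R=\max\{i:P_{(j)}\le\alpha_j\ \mbox{for all}\ j\le i\}$. Either one rejects the hypotheses with $p$-values at most $P_{(R)}$. If the relevant set is empty, then $R=0$ and nothing is rejected. For the stepup procedure with $R\ge1$, hypothesis $i$ is rejected exactly when $P_i\le\alpha_R$.

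Write $V$ for the number of true hypotheses rejected. The false discovery proportion is ${\rm FDP}=V/\max(R,1)$, the FDR is its expectation, and the $k$-FWER is $\pr(V\ge k)$, with $k=1$ giving the FWER. Control always means control for every configuration of true and false hypotheses.

We use the following known bound (Benjamini and Yekutieli, 2001; Blanchard and Roquain, 2008). Its short proof is included in the Appendix.

\begin{result}
Under Assumption 1, a stepup procedure has ${\rm FDR}\le n_0\max_k\alpha_k/k$. In particular, for $0<\gamma_1\le\cdots\le\gamma_{n_0}<1$,
\begin{equation}\label{simes}
\pr\{\hat P_{(k)}\le\gamma_k\ \mbox{for some}\ k\}\le n_0\max_k\frac{\gamma_k}{k}.
\end{equation}
\end{result}

\section{Stepup control under positive regression dependence}

Several error rates can be handled together by letting the number of false rejections that counts as an error depend on the number of rejections.

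\begin{definition}
Let $\kappa(1),\ldots,\kappa(n)$ be positive integers with $\kappa(n)\le n$ and $\kappa(i)\le\kappa(i+1)\le\kappa(i)+1$. The $\kappa$-error rate is $\pr\{R\ge1,\ V\ge\kappa(R)\}$. For each $i$ with $\kappa(i)\le i$, put
\[
m_i=n-i+\kappa(i),\qquad \alpha_i^*=\frac{\kappa(i)\,\alpha}{m_i}.
\]
\end{definition}

The choice $\kappa\equiv k$ gives the $k$-FWER, and $\kappa(i)=\lfloor\gamma i\rfloor+1$ gives $\pr({\rm FDP}>\gamma)$ for $\gamma\in[0,1)$. In both cases the $\alpha_i^*$ are the constants of Lehmann and Romano (2005). For $\kappa\equiv1$ they are Hochberg's constants $\alpha/(n-i+1)$.

Control under Assumption 1 requires $\alpha_n\le\alpha$, as one sees by letting all the $p$-values equal one uniform variable. We first take $\alpha_n=\alpha$, and return to $\alpha_n<\alpha$ in Section 5. The main tool is the following construction.

\begin{result}
Let $1\le k<m$ and $0<t<1$, and put
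\[
\varepsilon=\left\{1+\frac{m(m-k)t}{k(1-t)}\right\}^{-1}.
\]
There are $m$ uniform $p$-values satisfying PRDS such that, for every $\gamma\in(0,t]$,
\begin{equation}\label{construction}
\pr\{P_{(k)}\le\gamma\ \mbox{or}\ P_{(m)}\le t\}
=t+\varepsilon\left(\frac{m\gamma}{k}-t\right).
\end{equation}
\end{result}

The right side exceeds $t$ as soon as $\gamma>kt/m$, however small the difference. This leads to our first characterization.

\begin{theorem}
A stepup procedure with $\alpha_n=\alpha$ controls the $\kappa$-error rate at $\alpha$ for all distributions satisfying Assumption 1 if and only if $\alpha_i\le\alpha_i^*$ for every $i$ with $\kappa(i)\le i$.
\end{theorem}

The proofs are in the Appendix. For the $k$-FWER and the FDP, sufficiency is the known part (Sarkar, 2007; Guo, He and Sarkar, 2014), and necessity is new. The same construction applies to the FDR.

\begin{result}
A stepup procedure with $\alpha_n=\alpha$ controls the FDR at $\alpha$ for all distributions satisfying Assumption 1 if and only if $\alpha_i\le i\alpha/n$ for every $i$. The same condition is necessary and sufficient for the global test that rejects when $P_{(i)}\le\alpha_i$ for some $i$ to have level $\alpha$ under Assumption 1.
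\end{result}

\begin{remark}\rm
The Simes test has size exactly $\alpha$ under independence, so its constants cannot be raised unless others are lowered. Result 3 rules out such exchanges as well. Indeed, a different set of constants with $\alpha_n=\alpha$ and size exactly $\alpha$ under independence must exceed $i\alpha/n$ for some $i$. Thus, among all such sets, only that of Simes remains valid under Assumption 1.
\end{remark}

\section{FWER control under total positivity}

The distribution in Result 2 has ties, and so has no density. It is natural to ask whether the stronger MTP$_2$ condition, under which Sarkar (1998) validated Hochberg's procedure, leaves room for improvement. For the FWER it does not.

\begin{theorem}
A stepup procedure with $\alpha_n=\alpha$ controls the FWER at $\alpha$ for all MTP$_2$ $p$-values if and only if $\alpha_i\le\alpha/(n-i+1)$ for every $i$. If this condition fails, control fails for an MTP$_2$ distribution whose null $p$-values have a positive density and are i.i.d.\ given a binary latent variable.
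\end{theorem}

We now apply this to Rom's procedure.

\begin{definition}
\emph{(Rom, 1990)} Define $c_1,c_2,\ldots$ successively by requiring that, for $j$ independent uniform variables $U_1,\ldots,U_j$,
\begin{equation}\label{rom}
\pr\{U_{(k)}\le c_{j-k+1}\ \mbox{for some}\ k\le j\}=\alpha.
\end{equation}
Rom's procedure is the stepup procedure with $\alpha_i=c_{n-i+1}$.
\end{definition}

These constants are positive and non-increasing (Dalal and Mallows, 1992). The first three are
\[
c_1=\alpha,\qquad c_2=\frac{\alpha}{2},\qquad c_3=\frac{\alpha}{3}+\frac{\alpha^2}{12}.
\]
Since $c_3>\alpha/3$, Theorem 2 gives the following.

\begin{result}
For every $n\ge3$ and every $\alpha\in(0,1)$, Rom's procedure fails to control the FWER at $\alpha$ for some MTP$_2$ $p$-values.
\end{result}

The size of the failure can also be determined. Let $W_n(\alpha)$ be the supremum of the FWER of Rom's procedure under Assumption 1.

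\begin{theorem}
For $n\ge3$,
\begin{equation}\label{rombounds}
\alpha+\frac{(1-\alpha)(nc_n-\alpha)}{1-\alpha+n(n-1)\alpha}
\le W_n(\alpha)\le\max_{j\le n}jc_j\le-\log(1-\alpha).
\end{equation}
For fixed $n$, as $\alpha\to0$,
\[
W_n(\alpha)=\alpha+\frac{n-2}{2(n-1)}\,\alpha^2+O(\alpha^3).
\]
\end{theorem}

\begin{remark}\rm
The proof shows that $nc_n$ has the same expansion. To second order, then, the whole of Rom's increase in the first critical constant reappears as excess error. The excess is small, because the increase is small.
\end{remark}

\section{Control with a smaller last constant}

The condition $\alpha_n=\alpha$ cannot simply be dropped from Theorem 1. For example, the single-step threshold $1-(1-\alpha)^{1/n}$ of \v{S}id\'ak (1967) exceeds $\alpha/n$ for $n\ge2$ and is valid under Assumption 1. To see how much can be gained in general, we find the exact worst case for one order statistic.

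Let $B_m$ denote a ${\rm Bin}(m,t)$ variable. For $1\le k\le m$ and $0<t<1$, put
\[
\psi_{m,k}(t)=\frac{mt}{E(B_m\mid B_m\ge k)}
=\frac{\pr(B_m\ge k)}{\pr(B_{m-1}\ge k-1)}.
\]

\begin{theorem}
If $m$ uniform $p$-values satisfy Assumption 1, then
\[
\pr\{P_{(k)}\le t\}\le\psi_{m,k}(t).
\]
For every $m$, $k$ and $t$, equality holds for some PRDS distribution.
\end{theorem}

For $k=1$ this is \v{S}id\'ak's bound. For $k<m$ it is strictly smaller than the Markov bound $mt/k$ used by Lehmann and Romano (2005). Let $t_{m,k}$ be the solution of $\psi_{m,k}(t)=\alpha$. The Appendix shows that it is unique and non-increasing in $m$, and that
\begin{equation}\label{tbounds}
\frac{k\alpha}{m}\le t_{m,k}\le\frac{k\alpha}{m-(m-k)\alpha},
\end{equation}
where the first inequality is strict for $k<m$.

\begin{result}
The following statements refer to control at $\alpha$ for all distributions satisfying Assumption 1.
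\begin{itemize}
\item[(i)] Every stepup procedure controlling the $\kappa$-error rate has
\[
\alpha_i\le t_{m_i,\kappa(i)}\le\frac{\alpha_i^*}{1-\alpha}
\qquad\mbox{whenever }\kappa(i)\le i.
\]
\item[(ii)] The largest single-step threshold controlling the $k$-FWER is $t_{n,k}$.
\item[(iii)] The stepdown procedure with $\alpha_i=t_{n-\max(i,k)+k,\,k}$ controls the $k$-FWER.
\end{itemize}
\end{result}

\begin{remark}\rm
For $k<n$, each constant in (iii) except the last is strictly larger than the corresponding Lehmann--Romano constant. Much larger constants are available under independence (Guo and Romano, 2007). Part (ii) shows how little of that gain Assumption 1 alone can support for a single-step test.
\end{remark}

\section{Numerical illustration}

The following values, for $\alpha=0.05$, are evaluations of the formulas in this paper. No simulation is involved.

With three hypotheses, Rom's first constant is $c_3=0.016875$. By (\ref{rombounds}), the worst-case FWER under Assumption 1 lies between $0.050475$ and $0.050625$. The MTP$_2$ example in the proof of Theorem 2, with $x=1/54$, has FWER at least $0.05011$. For any number of hypotheses, the FWER under Assumption 1 is at most $0.0513$.

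For the second smallest of three $p$-values, $\psi_{3,2}(t)=t(3-2t)/(2-t)$. This gives $t_{3,2}\approx0.03352$, compared with the Lehmann--Romano value $0.03333$.

\section{Concluding remarks}

Under positive regression dependence, the Hochberg, Lehmann--Romano and BH constants are the largest valid stepup constants ending at $\alpha$ for their respective error rates. For the FWER this remains so under MTP$_2$, which settles the question about Rom's procedure negatively.

These statements concern stepup procedures with fixed constants. They do not exclude improvements of another form, such as the closed procedures of Hommel (1988) and Goeman (2026). They also leave two narrower questions open. Our examples are not multivariate normal, so we have not decided whether Rom's procedure is valid for all normal statistics with non-negative correlations. Nor have we determined the best constants under MTP$_2$ for the $k$-FWER with $k\ge2$.

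\section*{Appendix}

\noindent{\sc Proof of Result 1.}
Let $g=\max_k\alpha_k/k$. Summing over the true hypotheses $i$,
\[
{\rm FDR}=\sum_i\sum_{k=1}^n\frac{\pr(P_i\le\alpha_k,\,R=k)}{k}
\le g\sum_i\sum_{k=1}^n\pr(R=k\mid P_i\le\alpha_k).
\]
The event $\{R\le k-1\}$ is increasing. Hence, for $k\ge2$, Assumption 1 gives
\[
\pr(R=k\mid P_i\le\alpha_k)\le
\pr(R\le k\mid P_i\le\alpha_k)-\pr(R\le k-1\mid P_i\le\alpha_{k-1}).
\]
The inner sum therefore telescopes to at most one. For (\ref{simes}), apply the bound to the null $p$-values alone. They inherit Assumption 1, and for them the FDR equals $\pr(R\ge1)$. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of Result 2.}
Put $\eta=\varepsilon t(m-k)/\{k(1-t)\}$, so that $m\eta=1-\varepsilon$. Take the following independent variables: $U$ and $U'$ uniform on $(0,1)$; $H_1,\ldots,H_m$ uniform on $(t,1)$; a uniformly chosen index $J$; and a uniformly chosen $k$-element set $A$ of indices. Independently of these, choose one of three states.
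\begin{itemize}
\item[1.] With probability $(1-\varepsilon)t$, set $P_J=tU'$ and $P_j=tU$ for $j\ne J$.
\item[2.] With probability $\varepsilon tm/k$, set $P_j=tU$ for $j\in A$ and $P_j=H_j$ otherwise.
\item[3.] With the remaining probability $(1-t)(1-\eta)$, set $P_j=H_j$ for all $j$.
\end{itemize}
Then $\pr(P_i\le t)=(1-\varepsilon)t+\varepsilon t=t$. Given the state, $J$ and $A$, the variable $P_i$ is uniform either on $(0,t)$ or on $(t,1)$. Hence it is $U(0,1)$.

To verify PRDS, fix $i$. Given $P_i=u\le t$, the other coordinates have the following law:
\begin{itemize}
\item[(a)] with probability $(1-\varepsilon)/m=\eta$, they all equal $tU$;
\item[(b)] with probability $(1-\varepsilon)(m-1)/m$, a uniformly chosen one equals $tU'$ and the rest equal $u$;
\item[(c)] with probability $\varepsilon$, a uniformly chosen set of $k-1$ of them equal $u$ and the rest equal their $H_j$.
\end{itemize}
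The three probabilities do not depend on $u$, and the vector described is coordinatewise non-decreasing in $u$.

Given $P_i=u>t$, their law does not depend on $u$:
\begin{itemize}
\item[(a$'$)] with probability $\varepsilon t(m-k)/\{k(1-t)\}=\eta$, a uniformly chosen set of $k$ of them equal $tU$ and the rest equal their $H_j$;
\item[(b$'$)] otherwise they all equal their $H_j$.
\end{itemize}
Couple (a) with (a$'$), and (b) and (c) with (b$'$), using the same $U$ and $H_j$. Since $H_j>t$, the vector for $u\le t$ is coordinatewise at most the vector for $u>t$. So the conditional law of the whole vector is stochastically non-decreasing in $u$, which is PRDS.

The event in (\ref{construction}) is certain in state 1, has probability $\gamma/t$ in state 2, and is impossible in state 3. Its probability is thus $(1-\varepsilon)t+\varepsilon m\gamma/k$. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of Theorem 1.}
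For sufficiency we use the counting argument of Lehmann and Romano (2005). Suppose that $R=i\ge1$ and $V\ge\kappa(i)$. Then $\kappa(i)\le i$. Since $i-V$ false hypotheses are rejected, $n_0\le n-i+V$. Therefore
\[
\hat P_{(V)}\le\alpha_i\le\frac{\kappa(i)\alpha}{n-i+\kappa(i)}
\le\frac{V\alpha}{n-i+V}\le\frac{V\alpha}{n_0}.
\]
By (\ref{simes}) with $\gamma_k=k\alpha/n_0$, this has probability at most $\alpha$.

For necessity, fix $i$ with $k=\kappa(i)\le i$, and write $m=m_i$. Let $m$ hypotheses be true, and give the other $i-k$ hypotheses $p$-value zero. Whenever $R\ge i$, we have
\[
V=R-(i-k)=k+(R-i)\ge\kappa(R).
\]
Moreover, $\hat P_{(k)}\le\alpha_i$ implies $R\ge i$, and $\hat P_{(m)}\le\alpha_n$ implies $R=n$. Hence, for any stepup constants,
\begin{equation}\label{reduction}
\kappa\mbox{-error rate}\ \ge\
\pr\{\hat P_{(k)}\le\alpha_i\ \mbox{or}\ \hat P_{(m)}\le\alpha_n\}.
\end{equation}
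Now suppose that $\alpha_n=\alpha$ and $\alpha_i>\alpha_i^*=k\alpha/m$. Since $\alpha_n^*=\alpha$, we have $i<n$ and so $k<m$. Take the null $p$-values from Result 2 with $t=\alpha$ and $\gamma=\alpha_i$. Adding constant coordinates preserves PRDS, and the right side of (\ref{reduction}) is $\alpha+\varepsilon(m\alpha_i/k-\alpha)>\alpha$. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of Result 3.}
Sufficiency is Result 1. If $\alpha_i>i\alpha/n$, then $i<n$. Let all hypotheses be true, so that the FDR equals the rejection probability of the global test. Result 2 with $(m,k,t,\gamma)=(n,i,\alpha,\alpha_i)$ makes this probability exceed $\alpha$. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of Theorem 2.}
Sufficiency follows from Theorem 1. For necessity, suppose that $\alpha_i>\alpha/m$, where $m=n-i+1$. Let $m$ hypotheses be true. Give the other $i-1$ hypotheses independent $U(0,\alpha_1)$ $p$-values, independent of the null ones. As in (\ref{reduction}), a false rejection occurs if $\hat P_{(1)}\le\alpha_i$ or $\hat P_{(m)}\le\alpha$.

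Fix $x\in(0,\alpha)$ and put $w=(\alpha-x)/(1-x)$. Let $\Theta=1$ with probability $w$, and $\Theta=x$ otherwise. Given $\Theta$, let the null $p$-values be i.i.d.\ with density $\Theta/\alpha$ on $(0,\alpha]$ and $(1-\Theta)/(1-\alpha)$ on $(\alpha,1)$. They are marginally uniform because $E(\Theta)=\alpha$.

Write $N(p)$ for the number of coordinates of $p$ that are at most $\alpha$. The joint null density is $f=f_0+w\alpha^{-m}I(N=m)$, where
\[
f_0(p)=(1-w)\left(\frac{x}{\alpha}\right)^{N(p)}
\left(\frac{1-x}{1-\alpha}\right)^{m-N(p)}>0.
\]
Note that $N(p\wedge q)+N(p\vee q)=N(p)+N(q)$. If $N(p)$ and $N(q)$ are both less than $m$, then
\[
f(p)f(q)=f_0(p)f_0(q)=f_0(p\wedge q)f_0(p\vee q)\le f(p\wedge q)f(p\vee q).
\]
If instead $N(p)=m$, then $N(p\wedge q)=m$ and $N(p\vee q)=N(q)$, so equality holds. The case $N(q)=m$ is symmetric. Thus $f$ is MTP$_2$, and so is its product with the densities of the non-null $p$-values.

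When $\Theta=1$, a false rejection is certain. When $\Theta=x$, each null $p$-value is at most $\alpha_i$ with probability $x\alpha_i/\alpha$. Since $1-w=(1-\alpha)/(1-x)$,
\[
{\rm FWER}\ \ge\ 1-(1-\alpha)\,\frac{(1-x\alpha_i/\alpha)^m}{1-x}.
\]
The fraction equals one at $x=0$, where its derivative is $1-m\alpha_i/\alpha<0$. The FWER therefore exceeds $\alpha$ for all sufficiently small $x>0$. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of Theorem 3.}
The first inequality in (\ref{rombounds}) is Result 2 with $(m,k,t,\gamma)=(n,1,\alpha,c_n)$.

For the second, write $m=n_0$. If $V\ge1$, then $R\le n-m+V$, and so
\[
\hat P_{(V)}\le\alpha_R\le\alpha_{n-m+V}=c_{m-V+1}.
\]
By (\ref{simes}) and the inequality $m\le k(m-k+1)$,
\[
{\rm FWER}\le\max_{k\le m}\frac{m\,c_{m-k+1}}{k}\le\max_{j\le n}jc_j.
\]
For the third, (\ref{rom}) implies $1-(1-c_j)^j\le\alpha$. Hence
\[
jc_j\le-j\log(1-c_j)\le-\log(1-\alpha).
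\]

In particular, $c_j=O(\alpha)$ as $\alpha\to0$. Fix $j\ge2$. The events in (\ref{rom}) with $k\ge3$ have total probability $O(\alpha^3)$. The remaining union is the disjoint union of $\{U_{(1)}\le c_j\}$ and $\{c_j<U_{(1)},\ U_{(2)}\le c_{j-1}\}$. Therefore
\[
\alpha=jc_j-\binom j2c_j^2+\binom j2(c_{j-1}-c_j)^2+O(\alpha^3).
\]
This gives first $c_j=\alpha/j+O(\alpha^2)$, and then
\[
jc_j=\alpha+\binom j2\left\{\frac1{j^2}-\frac1{j^2(j-1)^2}\right\}\alpha^2+O(\alpha^3)
=\alpha+\frac{j-2}{2(j-1)}\,\alpha^2+O(\alpha^3).
\]
The last coefficient increases with $j$, and $c_1=\alpha$. Thus $\max_{j\le n}jc_j$ and the left side of (\ref{rombounds}) both have the stated expansion. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of Theorem 4.}
Let $\xi_i=I(P_i\le t)$ and $N=\sum_i\xi_i$, and put
\[
\pi_r=\pr(N=r),\qquad S_r=\pr(N\ge r),\qquad M_r=E\{N\,I(N\ge r)\}.
\]
The event $\{N-\xi_i\ge r\}$ is decreasing in the $p$-values. Comparing $u=t$ with $u=1$ in Assumption 1 gives
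\[
(1-t)\,\pr(N-\xi_i\ge r,\ \xi_i=1)\ge t\,\pr(N-\xi_i\ge r,\ \xi_i=0).
\]
Summing over $i$, we get
\begin{equation}\label{summed}
(1-t)M_{r+1}\ge t(mS_r-M_r),\qquad 1\le r\le m-1.
\end{equation}
Since $S_r=\pi_r+S_{r+1}$ and $M_r=r\pi_r+M_{r+1}$, this is equivalent to
\begin{equation}\label{atom}
t(m-r)\pi_r\le M_{r+1}-mtS_{r+1}.
\end{equation}
Both are equalities for independent $p$-values, for which $N$ is distributed as $B_m$.

Let $\mu_r=E(B_m\mid B_m\ge r)$. At most $m-r$ trials remain after the $r$th success, so
\begin{equation}\label{mu}
r\le\mu_r\le r+(m-r)t.
\end{equation}
We show by downward induction that $M_r\ge\mu_rS_r$. Equality holds at $r=m$. For $r<m$, put $\theta=(\mu_r-r)/\{t(m-r)\}$, which lies in $[0,1]$ by (\ref{mu}). Using (\ref{atom}) and then the induction hypothesis,
\begin{align*}
M_r-\mu_rS_r
&=M_{r+1}-\mu_rS_{r+1}-(\mu_r-r)\pi_r\\
&\ge(1-\theta)M_{r+1}-(\mu_r-\theta mt)S_{r+1}\\
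&\ge\{(1-\theta)\mu_{r+1}-\mu_r+\theta mt\}S_{r+1}.
\end{align*}
The quantity in braces depends only on $m$, $r$ and $t$. For the binomial law both inequalities are equalities, the left side is zero, and $S_{r+1}>0$. So that quantity is zero, which completes the induction. Now $mt=E(N)\ge M_k\ge\mu_kS_k$, and this is the asserted bound.

For sharpness, write $\psi=\psi_{m,k}(t)$. We have $\psi\le1$ because $\pr(B_m\ge k)\le\pr(B_{m-1}\ge k-1)$. Let $N=0$ with probability $1-\psi$, and otherwise let $N$ have the law of $B_m$ given $B_m\ge k$. Then $E(N)=mt$. Given $N$, choose a set of $N$ indices uniformly. Let the $p$-values be conditionally independent, uniform on $(0,t)$ for these indices and on $(t,1)$ for the others. They are marginally uniform, and $\pr\{P_{(k)}\le t\}=\psi$.

This law satisfies (\ref{summed}). For $r\ge k$, both sides are the same multiple of their binomial values. For $r<k$, we have $M_r=M_{r+1}=mt$ and $S_r=\psi$, and the inequality reduces to $\psi\le1$.

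By exchangeability, (\ref{summed}) says that $N-\xi_i$ is stochastically larger given $\xi_i=1$ than given $\xi_i=0$. Given $\xi_i$ and this count, the other indices with $\xi_j=1$ form a uniformly chosen set, so the two sets can be coupled to be nested. The other $p$-values are therefore stochastically smaller given $P_i\le t$ than given $P_i>t$. Their conditional law given $P_i=u$ depends on $u$ only through $I(u\le t)$. Hence PRDS holds. \hfill$\square$

\vskip 10pt
\noindent{\sc Proof of (\ref{tbounds}) and Result 5.}
By Theorem 4, $\psi_{m,k}(t)$ is the supremum of $\pr\{P_{(k)}\le t\}$ over a class of distributions that does not depend on $t$. It is thus non-decreasing in $t$. It is also a rational function with limits $0$ and $1$ at the endpoints, so it is strictly increasing and $t_{m,k}$ is unique.

Adding an independent uniform $p$-value preserves Assumption 1 and cannot increase $P_{(k)}$. Hence $\psi_{m,k}$ is non-decreasing in $m$, and $t_{m,k}$ is non-increasing in $m$. By (\ref{mu}),
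\[
\frac{mt}{k+(m-k)t}\le\psi_{m,k}(t)\le\frac{mt}{k},
\]
with the second inequality strict for $k<m$. This proves (\ref{tbounds}).

For (i), use in (\ref{reduction}) the extremal law of Theorem 4 with $t=\alpha_i$. Control then requires $\psi_{m_i,\kappa(i)}(\alpha_i)\le\alpha$, and (\ref{tbounds}) gives the second inequality.

For (ii), the $k$-FWER at threshold $t$ is zero if $n_0<k$. Otherwise it is at most $\psi_{n_0,k}(t)\le\psi_{n,k}(t)$, and the last value is attained when $n_0=n$.

For (iii), we again count as in Lehmann and Romano (2005). Suppose that $V\ge k$, and let $j$ be the smallest index with $P_{(j)}=\hat P_{(k)}$. Then $j\le R$ and $j\le n-n_0+k$. Consequently,
\[
\hat P_{(k)}\le\alpha_j\le\alpha_{n-n_0+k}=t_{n_0,k}.
\]
By Theorem 4, this event has probability at most $\alpha$. \hfill$\square$

\end{document}
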